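\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Bf}{\mathcal B_f}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Sharp Porosity and Embedding Theorems]{Sharp Porosity and Embedding Theorems for Topological Branched Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\to Y$ be a branched covering with finite linear dilatation between locally doubling generalized $n$-manifolds, $n\ge3$. Guo and Williams proved that its branch set and the image of the branch set are countably porous if $X$ is linearly locally $n$-connected and $Y$ has bounded turning. We determine exactly how much connectivity this requires. The conclusion holds for all linearly locally $a$-connected $X$ and linearly locally $b$-connected $Y$, where $a,b\ge0$, if and only if
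\[
2a+2\ge n\qquad\text{and}\qquad \max\{a,b\}\ge n-1 .
\]
In particular, the Heinonen--Rickman conjecture on null branch sets of BLD maps into $\R^n$, which is false in general, holds for linearly locally $\lfloor (n-1)/2\rfloor$-connected domains. With one degree of connectivity less, we construct Ahlfors regular spheres carrying BLD maps whose branch sets have positive measure.

We also show that the domain of a proper BDD branched covering of bounded multiplicity between bounded turning spaces embeds bi-Lipschitzly in $Y\times\R^{n+1}$, where $n$ is now the Nagata dimension of the target $Y$. The number $n+1$ is independent of the multiplicity and is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A classical theorem of Newman, extended by McAuley and Robinson \cite{MR}, says that a finite-to-one open map between manifolds cannot have uniformly tiny fibers unless it is injective. Scale-invariant forms of this principle limit the size of branch sets. Here a \emph{branched covering} is a continuous, discrete and open map $f:X\to Y$, and its \emph{branch set} $\Bf$ consists of the points at which $f$ is not a local homeomorphism.

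Guo and Williams \cite{GW} (see also the announcement \cite{GW16}) proved a porosity theorem for branch sets in metric manifolds along these lines. Using their pullback metric, they also proved a bi-Lipschitz embedding theorem for the domains of branched coverings. In this paper we find the optimal connectivity hypotheses in the first theorem and the optimal dimension in the second.

\subsection{Quantitative porosity of branch sets}
Let $L_f(x,r)$ and $l_f(x,r)$ be the supremum and the infimum of $d(f(x),f(z))$ over the points $z$ with $d(x,z)=r$. Put
\[
H_f(x,r)=\frac{L_f(x,r)}{l_f(x,r)},\qquad H_f(x)=\limsup_{r\to0}H_f(x,r),
\]
with $H_f(x,r)=\infty$ if $l_f(x,r)=0$, and
\[
S_{H,R}=\{x\in X: H_f(x,r)\le H\text{ for all }r<R\}.
\]
The inverse dilatation $H_f^*$ and the corresponding sets $S^*_{H,R}$ are defined in Section~\ref{ss:inverse}.

For quasiregular maps of $\R^n$, Sarvas \cite{Sa} bounded the Hausdorff dimension of $f(\Bf)$ away from $n$, and Bonk and Heinonen \cite{BH} did the same for $\Bf$. Onninen and Rajala \cite{OR} allowed certain generalized manifolds as targets. A map is \emph{$L$-BLD} if it changes the length of every path by a factor at most $L$. Heinonen and Rickman \cite{HR} showed that BLD maps have null branch sets under hypotheses that include linear local contractibility. They conjectured \cite[Remark 6.32 (b)]{HR} that this hypothesis is superfluous for maps into $\R^n$.

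Call a metric space \emph{$\lambda$-LLC$^a$} if, for $0\le i\le a$, every map $S^i\to B(x,r)$ is null-homotopic in $B(x,\lambda r)$. We always understand this locally: it is required for $r<r_0$, where $r_0>0$ is locally uniform in $x$. In locally compact, locally connected spaces, LLC$^0$ is the local form of bounded turning.

Guo and Williams obtained porosity when $X$ is LLC$^n$ and $Y$ is LLC$^0$ \cite[Theorem 1.3]{GW}. They disproved the conjecture with a domain that is only known to be LLC$^0$ \cite[Theorem 1.8]{GW}. Later Luisto \cite{Lu} characterized porosity for BLD maps by a Newman property. Recently Zhong \cite{Zh} proved uniform, degree-dependent porosity for BLD maps from linearly locally contractible closed manifolds to Riemannian manifolds. As far as we know, all earlier connectivity criteria require control of the domain in every degree. Our main result shows that half of the degrees suffice when the target is well behaved.

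\begin{theorem}\label{thm:main}
Let $n\ge2$ and $a,b\ge0$ be integers such that
\begin{equation}\label{eq:range}
2a+2\ge n\qquad\text{and}\qquad\max\{a,b\}\ge n-1.
\end{equation}
Let $f:X\to Y$ be a branched covering between locally doubling metric generalized $n$-manifolds, where $X$ is $\lambda$-LLC$^a$ and $Y$ is $\lambda$-LLC$^b$. Then, for all $H\ge1$ and $R>0$, the set $S_{H,R}\cap\Bf$ is $\alpha$-porous, and the sets
\[
f(S_{H,R}\cap\Bf),\qquad S^*_{H,R}\cap\Bf,\qquad f(S^*_{H,R}\cap\Bf)
\]
are countably $\alpha$-porous. The constant $\alpha>0$ depends only on $n$, $H$, $\lambda$ and the doubling constants.
\end{theorem}

The setting of \cite{GW} is $(a,b)=(n,0)$. For the last three sets we assert countable porosity only, as in \cite{GW16}. For the images nothing more can hold, since branch values may be dense.

\begin{corollary}\label{cor:measure}
In the setting of Theorem~\ref{thm:main}, suppose that $\min\{H_f,H_f^*\}$ is finite on $\Bf$. Then $\Bf$ and $f(\Bf)$ are countably porous, and hence null for every locally doubling measure. If $\min\{H_f,H_f^*\}\le H$ on $\Bf$ and both spaces are Ahlfors $Q$-regular, then both sets have Hausdorff dimension at most $Q-\eta$, where $\eta>0$ depends only on $H$ and the data.
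\end{corollary}

\begin{corollary}\label{cor:BLD}
Let $X$ be a quasiconvex, Ahlfors $n$-regular generalized $n$-manifold which is LLC$^{\lfloor (n-1)/2\rfloor}$. If $f$ is an $L$-BLD branched covering from $X$ to $\R^n$ or $S^n$, then $\Bf$ and $f(\Bf)$ have Hausdorff dimension at most $n-\eta$, where $\eta>0$ depends only on $L$ and the data of $X$.
\end{corollary}

In dimension four, for example, linear local simple connectivity is enough. The next two theorems show that neither inequality in \eqref{eq:range} can be relaxed.

\begin{theorem}\label{thm:sphere}
Let $k\ge0$ and $n\ge2k+3$. There are a geodesic, Ahlfors $n$-regular, LLC$^k$ space $X$ homeomorphic to $S^n$ and a $1$-BLD branched covering $f:X\to S^n$ of degree two onto the round sphere such that
\[
\mathcal H^n(\Bf)\ge\mathcal H^n(f(\Bf))>0 .
\]
Moreover, $\Bf\subset S_{1,1}$.
\end{theorem}

\begin{theorem}\label{thm:spikes}
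For $n\ge3$ there are a doubling LLC$^{n-2}$ space $X$ homeomorphic to $\R^n$ and a branched covering $f:X\to X$ of degree two such that $\Bf\subset S_{1,1}$ and the set $\Bf=f(\Bf)$ is not countably porous.
\end{theorem}

\begin{corollary}
Let $n\ge3$ and $a,b\ge0$. The conclusion of Theorem~\ref{thm:main} holds for all LLC$^a$ domains and LLC$^b$ targets if and only if \eqref{eq:range} holds.
\end{corollary}

The doubling hypothesis cannot be dropped for either space; see Remark~\ref{rem:doubling}.

\subsection{Bi-Lipschitz embedding}
Following \cite{GW}, a map is \emph{BDD} if it changes the diameters of continua by a bounded factor. For a BDD branched covering of multiplicity $N$ between bounded turning spaces, with doubling target, \cite[Theorem 1.9]{GW} gives a bi-Lipschitz embedding $X\to Y\times\R^{c_d(N-1)}$. The proof rests on the fact that $f$ is an \emph{$L$-Lipschitz quotient} for some $L\ge1$. By this we mean that $f$ is $L$-Lipschitz and that, for all $x\in X$ and $y\in Y$, some $x'\in f^{-1}(y)$ satisfies $d(x,x')\le L\,d(f(x),y)$.

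A space $Y$ has \emph{Nagata dimension at most $n$ with constant $c\ge1$} if, for every $s>0$, it is covered by $n+1$ families of sets of diameter at most $cs$, such that distinct sets in one family are at distance at least $s$. Doubling spaces have finite Nagata dimension, and that of $\R^n$ is $n$; see \cite{LS}.

\begin{theorem}\label{thm:embed}
Let $f:X\to Y$ be an $L$-Lipschitz quotient whose fibers have at most $N$ points, and let $Y$ have Nagata dimension at most $n$ with constant $c$. Then there is $\phi:X\to\R^{n+1}$ such that
\[
(f,\phi):X\to Y\times\R^{n+1}
\]
is a bi-Lipschitz embedding, with constant depending only on $L,N,n,c$. This applies to every proper BDD branched covering of bounded multiplicity between bounded turning spaces with such a target.

For each $n\ge1$ there is such a covering of $Y=\R^n$ whose domain has no topological embedding in $Y\times\R^n$.
\end{theorem}

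Thus over $\R^n$ the ambient dimension is $2n+1$, whatever the multiplicity. Our bound on the distortion grows faster with $N$ than the one in \cite{GW}.

\subsection{Novelty of the approach}
(1) The proof in \cite{GW} builds a homotopy inverse of $f$ skeleton by skeleton, which uses connectivity in all degrees. We work instead with cohomology modulo a prime dividing the local index, and we recover the upper half of the degrees by Poincar\'e duality. A similar half-dimension phenomenon for the point inverses of maps between manifolds is due to Lacher and McMillan; see \cite{La}. Our version works at a single positive scale. It includes the middle degree because a small neighborhood has trivial intersection form.

\smallskip
(2) The range $n\ge2k+3$ is the one in which space-filling $UV^k$ maps exist, by work of Chernavski\u\i\ and Bestvina--Walsh; see \cite{BFM}. Theorem~\ref{thm:sphere} needs linear control at all scales and a two-to-one map, so we give a direct construction. We branch along the boundary of a hypersurface containing the $k$-skeleton of a Whitney decomposition, and then use the pullback length metric of \cite{GW}.

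\smallskip
(3) In the embedding theorem, the reduction to fibers and the use of $N-1$ scale functions come from \cite{GW}. The new point is that the same $n+1$ coordinates can be reused for all of these functions, if the largest scale is treated first.

\smallskip
\textbf{Structure.} Section~\ref{s:prelim} collects background. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{s:porosity}, Theorem~\ref{thm:embed} in Section~\ref{s:embed}, and Theorems~\ref{thm:sphere} and~\ref{thm:spikes} in Section~\ref{s:examples}.

\section{Preliminaries}\label{s:prelim}

\subsection{Generalized manifolds and local index}
A \emph{generalized $n$-manifold} is a connected, separable, locally compact, finite-dimensional metric space which is an integral cohomology $n$-manifold. Throughout, $H^*$ and $H_c^*$ denote Alexander--Spanier cohomology with coefficients in a prime field $\mathbb F_p$. We use three standard facts; see \cite[Chapter V]{Br}, \cite{HR} and \cite{Va}.
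\begin{enumerate}
\item[(G1)] Generalized manifolds are locally orientable. For open subsets $O$ of an oriented one, $H^j(O)$ is the dual space of $H_c^{n-j}(O)$, and restriction is dual to extension by zero.
\item[(G2)] Each point of $X$ has a neighborhood $D_0$ such that $H^q(X)\to H^q(D_0)$ vanishes for $q\ge1$. Hence, for open $D\subset D_0$ and $q\ge1$, the map $H^q_c(D)\to H^q(D)$ vanishes, because it factors through $H^q(X)$.
\item[(G3)] If $f:X\to Y$ is a branched covering between generalized $n$-manifolds, each $x_0\in X$ has arbitrarily small \emph{normal neighborhoods}. These are domains $D$ such that $g=f|_D$ is a proper map onto the domain $W=f(D)$ and $g^{-1}(f(x_0))=\{x_0\}$. Every component of the $g$-preimage of a domain in $W$ maps onto that domain. The map $g^*:H^n_c(W)\to H^n_c(D)$ is multiplication by $\pm i(x_0,f)$, and the local index $i(x_0,f)$ is at least $2$ if $x_0\in\Bf$.
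\end{enumerate}

\subsection{Connectivity, doubling and porosity}
In a $\lambda$-LLC$^a$ space, a map of a finite complex of dimension at most $a$ into $B(x,r)$ extends, skeleton by skeleton, to a map of its cone into $B(x,\lambda^{a+1}r)$. Also, singular and Alexander--Spanier cohomology of open sets agree in degrees at most $a$. In Theorem~\ref{thm:main} we may assume $a,b\le n-1$. After replacing $\lambda$ by $\lambda^n$, we therefore have, for small $r$,
\begin{equation}\label{eq:llc}
\widetilde H^q(B(x,\lambda r))\to\widetilde H^q(B(x,r))\quad\text{is zero}
\end{equation}
for $q\le a$ in $X$ and for $q\le b$ in $Y$. We write $\overline B(x,r)$ for the closed ball.

A space is \emph{doubling} with constant $N_0$ if every ball is covered by $N_0$ balls of half the radius. It is \emph{locally doubling} if each point has a neighborhood which is doubling, with a constant independent of the point. A set $E$ is \emph{$t$-dense} in $A$ if every point of $A$ has distance less than $t$ from $E$.

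A set $E$ is \emph{$\alpha$-porous} if, for each $x\in E$ and all small $r$, the set $B(x,r)\setminus E$ contains a ball of radius $\alpha r$. It is \emph{countably ($\alpha$-)porous} if it is a countable union of ($\alpha$-)porous sets. Porous sets are null for locally doubling measures. In an Ahlfors $Q$-regular space, an $\alpha$-porous set has Hausdorff dimension at most $Q-\eta$, with $\eta>0$ depending only on $\alpha$ and the regularity data; see \cite[Lemma 9.2]{OR}.

\subsection{Inverse dilatation}\label{ss:inverse}
Let $U=U(x,f,s)$ be the component of $f^{-1}(B(f(x),s))$ containing $x$. Put
\[
H_f^*(x,s)=\frac{\sup_{z\in U}d(x,z)}{\dist(x,\partial U)},\qquad H_f^*(x)=\limsup_{s\to0}H_f^*(x,s),
\]
and let $S^*_{H,R}$ be the set where $H_f^*(x,s)\le H$ for all $s<R$.

\begin{remark}
In \cite{GW} the supremum is taken over $\partial U$. Under the hypotheses of that paper, the two versions agree at small scales up to the factor $\lambda$. Indeed, suppose that $\partial U\subset B(x,r)$, and let $D$ be a small domain containing $\overline U$ and $B(x,\lambda r)$. The indicator function of $U$ is a class in $H^0_c(D\setminus B(x,r))$. Its coboundary dies in $H^1_c(B(x,\lambda r))$, by (G1) and \eqref{eq:llc} in degree $n-1$. Since $H^0_c(D)=0$, we get $U\subset B(x,\lambda r)$.
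\end{remark}

\section{Quantitative porosity of the branch set}\label{s:porosity}

Throughout this section $X$, $Y$ and $f$ are as in Theorem~\ref{thm:main}, with $a,b\le n-1$.

\subsection{Quantitative topology}
Fix $x_0\in X$ and put $y_0=f(x_0)$. Let $g:D\to W$ be as in (G3), with $D$ so small that $D$ and $W$ are orientable and (G2) applies. Let $s>0$ be so small that $\overline B(y_0,s)$ is a compact subset of $W$, and that \eqref{eq:llc} holds for centers in this ball and radii at most $s$. Write
\[
O(y,t)=g^{-1}(B(y,t)).
\]

\begin{definition}
Let $m\ge0$, $\Lambda\ge1$ and $\rho>0$. The map $g$ is \emph{$(m,\Lambda,\rho)$-acyclic} if
\[
\widetilde H^q(O(y,\Lambda t))\to\widetilde H^q(O(y,t))
\]
is zero whenever $q\le m$, $t\ge\rho$ and $d(y,y_0)+\Lambda t\le s$.
\end{definition}

We first need a quantitative form of the Vietoris--Begle theorem. Its proof is the usual zigzag in the \v Cech double complex.

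\begin{lemma}\label{lem:vietoris}
Let $g$ be $(m,\Lambda,\rho)$-acyclic and let $t\ge(3\Lambda)^{m+1}\rho$. Let $K\subset\overline B(y_0,s-t)$ be compact, with open $t$-neighborhood $K_t$. If $0\le q\le m$ and $\gamma\in H^q(g^{-1}K_t)$, then $\gamma|_{g^{-1}K}\in g^*H^q(K)$.
\end{lemma}

\begin{proof}
Put $r_i=(3\Lambda)^i\rho$. Cover $K$ by finitely many balls $B_\nu=B(y_\nu,\rho)$ with $y_\nu\in K$. For each simplex $\sigma$ of the nerve choose a vertex $\nu$ of $\sigma$, and set $O_\sigma(r)=O(y_\nu,r)$. If $\sigma'$ is a face of $\sigma$, the two chosen centers are less than $2\rho$ apart, so
\[
O_\sigma(\Lambda r_i)\subset O_{\sigma'}(r_{i+1}).
\]

Represent $\gamma$ by a cocycle $c$ in a flabby resolution of the constant sheaf. For $l=0,\dots,q$ we construct cocycles $e_\sigma$ of degree $q-l$ on $O_\sigma(\Lambda r_{q-l})$, indexed by the $l$-simplices $\sigma$. For vertices let $e_\sigma=c$. If $l<q$, acyclicity gives cochains $c_\sigma$ on $O_\sigma(r_{q-l})$ with $dc_\sigma=e_\sigma$. For an $(l+1)$-simplex $\tau$ we then put
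\[
e_\tau=\sum_i(-1)^ic_{\partial_i\tau}.
\]
This is defined on $O_\tau(\Lambda r_{q-l-1})$, and it is a cocycle.

For $l=q$ each $e_\sigma$ is a locally constant function on $O_\sigma(\Lambda\rho)$. By acyclicity in degree zero it is constant on $O_\sigma(\rho)$. Since $g$ is onto, the covers $\{B_\nu\}$ and $\{g^{-1}B_\nu\}$ have the same nerve. The constants form a $q$-cocycle of this nerve, which by construction represents $\pm\gamma$ on $\bigcup g^{-1}B_\nu$. The same cocycle defines a class $\gamma'$ on $\bigcup B_\nu\supset K$, and $g^*\gamma'=\pm\gamma$ by naturality.
\end{proof}

The next lemma is the key step. Note that it reaches the degree $m+1$.

\begin{lemma}\label{lem:compact}
Let $g$ be $(m,\Lambda,\rho)$-acyclic, let $t\ge(3\Lambda)^{m+1}\rho$, and let $d(y,y_0)+3t\le s$. For $1\le q\le m+1$, the image of
\[
H^q_c(O(y,t))\to H_c^q(O(y,2t))
\]
is contained in $g^*H^q_c(B(y,2t))$.
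\end{lemma}

\begin{proof}
Put $O=O(y,t)$, $F=g^{-1}\overline B(y,3t)$ and $K=\{y':d(y,y')=2t\}$. The set $F$ is compact. In the exact sequence
\[
H^{q-1}(F\setminus O)\xrightarrow{\ \delta\ }H_c^q(O)\to H^q(F)
\]
the last map factors through $H^q_c(D)\to H^q(D)$, so it vanishes by (G2). Thus each $\zeta\in H^q_c(O)$ has the form $\delta\gamma$.

Since $g^{-1}K_t\subset F\setminus O$, Lemma~\ref{lem:vietoris} gives $\gamma'\in H^{q-1}(K)$ with $\gamma|_{g^{-1}K}=g^*\gamma'$. The inclusion of compact pairs
\[
(g^{-1}\overline B(y,2t),\,g^{-1}K)\subset(F,\,F\setminus O)
\]
induces the extension map in the statement. By naturality of $\delta$, the image of $\zeta$ is $\delta g^*\gamma'=g^*\delta\gamma'$, and $\delta\gamma'\in H^q_c(B(y,2t))$.
\end{proof}

\begin{theorem}\label{thm:newman}
Let $\Lambda\ge3\lambda$ and $\varepsilon=\frac13(3\Lambda)^{-2n}$. If $g$ is $(a,\Lambda,\varepsilon s)$-acyclic, then $p$ does not divide $i(x_0,f)$.
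\end{theorem}

\begin{proof}
Put $\rho=(3\Lambda)^n\varepsilon s$. We claim that $g$ is $(n-1,\Lambda,\rho)$-acyclic. This is clear if $a=n-1$. Otherwise $b=n-1$, by \eqref{eq:range}. Let $a<j\le n-1$ and $q=n-j$. Then
\[
1\le q\le n-a-1\le a+1,
\]
again by \eqref{eq:range}. Let $t\ge\rho$ and $d(y,y_0)+\Lambda t\le s$. By (G1) and \eqref{eq:llc} in $Y$, the map $H^q_c(B(y,2t))\to H^q_c(B(y,\Lambda t))$ is zero. Lemma~\ref{lem:compact} then shows that
\[
H^q_c(O(y,t))\to H^q_c(O(y,\Lambda t))
\]
is zero. By (G1) in $X$, so is $H^j(O(y,\Lambda t))\to H^j(O(y,t))$. This proves the claim.

Now apply Lemma~\ref{lem:compact} with $m=n-1$, $q=n$, $y=y_0$ and $t=s/3=(3\Lambda)^n\rho$. The map $H^n_c(O(y_0,t))\to H^n_c(D)\cong\mathbb F_p$ is onto by (G1), and its image lies in $g^*H^n_c(W)$. Hence $g^*\neq0$ in degree $n$, and (G3) finishes the proof.
\end{proof}

\subsection{Annular distortion}
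Consider the two pseudometrics $d_1(z,w)=d(z,w)$ and $d_2(z,w)=d(f(z),f(w))$ on $X$. The following symmetric condition covers both dilatations.

\begin{definition}
Let $K\ge1$. A subset $E$ of a domain $Z\subset X$ is \emph{$K$-balanced in $Z$} if
\begin{equation}\label{eq:bal}
K\,d_i(x,z)<d_i(x,w)\quad\Longrightarrow\quad d_j(x,z)\le K\,d_j(x,w)
\end{equation}
whenever $x\in E$, $z,w\in Z$ and $\{i,j\}=\{1,2\}$.
\end{definition}

Let $E_l$ be the set of $x\in S^*_{H,R}$ such that $x$ is the only preimage of $f(x)$ in $B(x,1/l)$. Since $f$ is discrete, $S^*_{H,R}=\bigcup_{l\ge1} E_l$.

\begin{lemma}\label{lem:bal}
Let $E$ be $S_{H,R}$ or one of the sets $E_l$. Then $E\cap Z$ is $\lambda H$-balanced in $Z$ for every sufficiently small domain $Z$ containing a given point.
\end{lemma}

\begin{proof}
Take a normal neighborhood $D$ of the point, of diameter less than $R$ or $1/l$ respectively, and let $g=f|_D$. In both cases $g^{-1}(f(x))=\{x\}$ for $x\in E\cap D$. Take $Z\subset D$ so small that all balls below lie in $D$ or $f(D)$, and in the range of the LLC conditions.

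Let $x\in E\cap Z$ and $z,w\in Z$. A small ball $B(f(x),t)$ lies in one component of $B(f(x),\lambda t)$. By (G3), every component of the $g$-preimage of that component contains $x$. Therefore
\begin{equation}\label{eq:incl}
g^{-1}B(f(x),t)\subset U(x,f,\lambda t).
\end{equation}

Suppose that $E=S_{H,R}$ and $0<r=d_1(x,z)\le d_1(x,w)$. For $t$ slightly larger than $d_2(x,w)$, the connected set $U(x,f,\lambda t)$ contains $x$ and $w$. It thus contains a point at distance $r$ from $x$, and so $l_f(x,r)<\lambda t$. Hence
\[
d_1(x,z)\le d_1(x,w)\quad\Longrightarrow\quad d_2(x,z)\le\lambda H\,d_2(x,w).
\]

Suppose that $E=E_l$ and $\lambda d_2(x,z)<d_2(x,w)=t$. Then $U=U(x,f,t)$ contains $z$, by \eqref{eq:incl}, and does not contain $w$. Every path from $x$ to $w$ meets $\partial U$, so $\dist(x,\partial U)\le\lambda d_1(x,w)$. Hence
\[
\lambda d_2(x,z)<d_2(x,w)\quad\Longrightarrow\quad d_1(x,z)\le\lambda H\,d_1(x,w).
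\]

In each case, the implication and its contrapositive give \eqref{eq:bal}.
\end{proof}

We improve \eqref{eq:bal} by the packing argument of Tukia and V\"ais\"al\"a \cite{TV}, which is also used in \cite{GW}.

\begin{lemma}\label{lem:decay}
Let $E$ be $K$-balanced in $Z$, and let $Z$ and $f(Z)$ be doubling with constant $N_0$. For each $\eta>0$ there is $T=T(\eta,K,N_0)\ge2$ with the following property. Let $\{i,j\}=\{1,2\}$, $x\in E$ and $t>0$. Suppose that $E$ is $t$-dense, with respect to $d_i$, in $\{z\in Z:d_i(x,z)\le Tt\}$. Then, for $z,w\in Z$,
\[
d_i(x,z)\le t\ \text{ and }\ d_i(x,w)\ge Tt\quad\Longrightarrow\quad d_j(x,z)\le\eta\, d_j(x,w).
\]
\end{lemma}

\begin{proof}
Put $A=10K$ and $T=A^{m+1}$, with $m$ to be chosen. Since $Z$ is connected, there are $x_1,\dots,x_m\in E$ with $|d_i(x,x_l)-A^lt|<t$. We have
\[
Kd_i(x,z)<d_i(x,x_l),\qquad Kd_i(x,x_l)<d_i(x,w),
\]
and $Kd_i(x_l,x)<d_i(x_l,x_{l'})$ for $l<l'$. So \eqref{eq:bal} gives
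\[
d_j(x,x_l)\le Kd_j(x,w),\qquad d_j(x_l,x_{l'})\ge K^{-1}d_j(x,x_l)\ge K^{-2}d_j(x,z).
\]
If $d_j(x,z)>\eta\,d_j(x,w)$, the doubling property of $d_j$ bounds $m$ in terms of $\eta$, $K$ and $N_0$. It suffices to choose $m$ larger than this bound.
\end{proof}

\subsection{Proof of the porosity theorem}

\begin{proposition}\label{prop:porous}
Let $E$ and $Z$ be as in Lemma~\ref{lem:decay}. There are $\varepsilon,\varepsilon'\in(0,1)$, depending only on $n,\lambda,K,N_0$, such that for every $x_0\in E\cap\Bf$:
\begin{enumerate}
\item[(i)] for all small $s$, the set $f(E)$ is not $\varepsilon s$-dense in $B(f(x_0),s)$;
\item[(ii)] for all small $r$, the set $E$ is not $\varepsilon'r$-dense in $B(x_0,r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p$ be a prime dividing $i(x_0,f)$. Use the notation of Section 3.1, with $D\subset Z$. By \eqref{eq:bal} at $x_0$, the sets $Z\cap f^{-1}B(y_0,s)$ shrink to $x_0$ as $s\to0$. In particular they lie in $D$ for small $s$.

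(i) Let $T$ correspond to $\eta=1/(2\lambda)$ in Lemma~\ref{lem:decay}. Put $\Lambda=\max\{2T+2,3\lambda\}$, and take $\varepsilon$ from Theorem~\ref{thm:newman}. Suppose that $f(E)$ is $\varepsilon s$-dense in $B(y_0,s)$.

Let $t\ge\varepsilon s$ and $d(y,y_0)+\Lambda t\le s$. Choose $x\in E\cap O(y,t)$, and put
\[
r=\sup\{d(x,z):z\in O(y,t)\}>0.
\]
We have $d_2(x,z)\le2t$ for $z\in O(y,t)$, and $d_2(x,w)\ge2Tt$ for $w\in D\setminus O(y,\Lambda t)$. Lemma~\ref{lem:decay}, with $i=2$ and with $2t$ in place of $t$, shows that $d(x,w)\ge2\lambda r$ for all such $w$. If $s$ is small, then $B(x,2\lambda r)\subset D$, and so
\[
O(y,t)\subset B(x,2r)\subset B(x,2\lambda r)\subset O(y,\Lambda t).
\]
By \eqref{eq:llc} in $X$, the map $g$ is $(a,\Lambda,\varepsilon s)$-acyclic. This contradicts Theorem~\ref{thm:newman}.

(ii) Let $T'$ correspond to $\eta=\varepsilon/6$, and put $\varepsilon'=1/(4T')$. Suppose that $E$ is $\varepsilon'r$-dense in $B(x_0,r)$. The number
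\[
s=\dist\bigl(y_0,\,g(D\setminus B(x_0,r/2))\bigr)
\]
is positive and tends to $0$ with $r$. Choose $w\in D\setminus B(x_0,r/2)$ with $d_2(x_0,w)<2s$.

Let $z\in O(y_0,s)\subset B(x_0,r/2)$, and take $x\in E$ with $d(x,z)<\varepsilon'r$. One of the points $x_0,w$, call it $w'$, has distance at least $r/4=T'\varepsilon'r$ from $x$. Lemma~\ref{lem:decay} with $i=1$ gives
\[
d_2(x,z)\le\eta\,d_2(x,w')\le\eta\,(d_2(x,z)+3s).
\]
Hence $d_2(x,z)<\varepsilon s$. So $f(E)$ is $\varepsilon s$-dense in $B(y_0,s)$, contrary to (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If a set is not $\varepsilon r$-dense in $B(x,r)$, it misses a ball of radius $\varepsilon r$ contained in $B(x,2r)$. Let $E$ be $S_{H,R}$ or $E_l$. By Lemma~\ref{lem:bal} and Proposition~\ref{prop:porous}, every point of $X$ lies in a domain $Z$ such that $E\cap Z\cap\Bf$ and its image are $\alpha$-porous, with $\alpha=\frac12\min\{\varepsilon,\varepsilon'\}$. Porosity is a local property, so $E\cap\Bf$ is $\alpha$-porous. Countably many such domains cover $X$, which gives the assertions about the images.
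\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:measure} and~\ref{cor:BLD}]
The set $\{H_f\le H\}$ lies in $\bigcup_m S_{H+1,1/m}$, and likewise for $H_f^*$. This gives Corollary~\ref{cor:measure}.

In Corollary~\ref{cor:BLD}, let $X$ be $c$-quasiconvex, so that $f$ is $cL$-Lipschitz. For $z$ close to $x$, lift the geodesic from $f(z)$ to $f(x)$, starting at $z$, inside a normal neighborhood of $x$. The lift ends at $x$, so $d(x,z)\le L\,d(f(x),f(z))$. Thus $H_f\le cL^2$. Now apply Corollary~\ref{cor:measure} with $a=\lfloor(n-1)/2\rfloor$ and $b=n-1$.
\end{proof}

\section{Bi-Lipschitz embeddability}\label{s:embed}

\subsection{An auxiliary lemma}
Let $f$ be as in Theorem~\ref{thm:embed}. For $k\ge1$ put
\[
R_k(y)=\max\Bigl\{\min_{i<j}d(x_i,x_j):x_0,\dots,x_k\in f^{-1}(y)\Bigr\},
\]
where repetitions are allowed. Then $R_1\ge R_2\ge\dots\ge R_N=0$. Each $R_k$ is $2L$-Lipschitz, because $f$ is an $L$-Lipschitz quotient.

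\begin{lemma}\label{lem:scale}
If $x,x'\in f^{-1}(y)$ and $d=d(x,x')>0$, then $d/4\le R_k(y)<2d$ for some $k<N$.
\end{lemma}

\begin{proof}
Take a largest set $A\subset f^{-1}(y)$ whose points have mutual distances at least $2d$, and let $k=\#A$. Then $R_k(y)<2d$. The points $x$ and $x'$ cannot both lie within $d/4$ of $A$. Adding one of them to $A$ shows that $R_k(y)\ge d/4$.
\end{proof}

\subsection{The embedding theorem}
\begin{proof}[Proof of Theorem~\ref{thm:embed}]
We use the maximum norm on $\R^{n+1}$.

\smallskip
\textbf{Step 1: The induction.}
We go through the \emph{stages} $(k,e)$, with $1\le k<N$ and $e\in\{0,1\}$, in lexicographic order. A pair $x,x'\in f^{-1}(y)$ \emph{belongs} to the stage $(k,e)$ if $d(x,x')>R_k(y)/2$ and $2^j\le R_k(y)<2^{j+1}$ for an integer $j\equiv e\pmod2$.

We maintain an $A$-Lipschitz map $\phi=(\phi_0,\dots,\phi_n)$ and a constant $\kappa\in(0,1]$ such that
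\begin{equation}\label{eq:sep}
\|\phi(x)-\phi(x')\|\ge\kappa R_{k'}(y)
\end{equation}
for every pair belonging to a completed stage $(k',e')$. Initially $\phi=0$ and $A=\kappa=1$.

\smallskip
\textbf{Step 2: One stage.}
At the stage $(k,e)$ put $B=4NLcA$, $\varepsilon=\kappa/(4B)$ and $s_j=\varepsilon2^j$. For each $j\equiv e\pmod 2$, cover $\{2^j\le R_k<2^{j+1}\}$ by subsets $C$ of diameter at most $cs_j$, with colors $0,\dots,n$, so that distinct sets of one color are at distance at least $s_j$.

The set $f^{-1}(C)$ lies within distance $Lcs_j$ of a single fiber. Divide it into \emph{clusters}, namely the classes of points joined by chains with steps at most $Lcs_j$. There are at most $N$ clusters, each of diameter at most $3NLcs_j$. Assign to them distinct numbers $\beta_Z\in s_j\mathbb Z$, with $\beta_Z$ within $Ns_j$ of some value of $\phi_i$ on the cluster $Z$. Here $i$ is the color of $C$.

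Define $h_i=\beta_Z-\phi_i$ on each cluster $Z$ of color $i$. Then
\[
|h_i|\le Bs_j\le B\varepsilon\,R_k\circ f\qquad\text{on }Z.
\]
Distinct clusters of color $i$, with indices $j\ge j'$, are at distance at least $s_j/L$. For $j=j'$ this holds by construction. For $j'\le j-2$, the values of $R_k$ differ by at least $2^{j-1}$, so the images of the clusters are at distance at least $2^j/(4L)\ge s_j$. Hence $h_i$ is $2BL$-Lipschitz on the union of these clusters.

Extend $h_i$ to $X$ by McShane's theorem, and truncate it at $\pm B\varepsilon R_k\circ f$. Its values on the clusters are unchanged, and it remains $2BL$-Lipschitz. Replace each $\phi_i$ by $\phi_i+h_i$.

For a pair belonging to an earlier stage, the left side of \eqref{eq:sep} drops by at most $2B\varepsilon R_k(y)\le\kappa R_{k'}(y)/2$. For a pair belonging to the present stage, $y$ lies in some set $C$, say of color $i$. Since $d(x,x')>2^{j-1}>3NLcs_j$, the two points lie in different clusters over $C$. Thus
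\[
|\phi_i(x)-\phi_i(x')|\ge s_j\ge\varepsilon R_k(y)/2 .
\]
The induction continues with $A+2BL$ and $\varepsilon/2$ in place of $A$ and $\kappa$.

\smallskip
\textbf{Step 3: Conclusion.}
After the last stage, Lemma~\ref{lem:scale} gives $\|\phi(x)-\phi(x')\|\ge\kappa\, d(x,x')/4$ on each fiber. For arbitrary $x,x'$ put $t=d(f(x),f(x'))$, and choose $x''$ in the fiber of $x$ with $d(x',x'')\le Lt$. Then
\[
d(x,x')\le Lt+4\kappa^{-1}\bigl(\|\phi(x)-\phi(x')\|+ALt\bigr).
\]
So $(f,\phi)$ is bi-Lipschitz.

Now let $f$ be a proper BDD branched covering between bounded turning spaces. It is Lipschitz, since $X$ has bounded turning. Given $x$ and $y$, join $f(x)$ to $y$ by a continuum $\Gamma$ of diameter comparable to $d(f(x),y)$. The map $f^{-1}(\Gamma)\to\Gamma$ is an open map of compacta, so each component of $f^{-1}(\Gamma)$ maps onto $\Gamma$ \cite[Chapter VIII]{Wh}. The BDD inequality for the component containing $x$ shows that $f$ is a Lipschitz quotient.

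\smallskip
\textbf{Step 4: Optimality.}
The $n$-skeleton $K$ of the $(2n+2)$-simplex does not embed in $\R^{2n}$, by the van Kampen--Flores theorem \cite[Theorem 5.1.1]{Ma}. Send its vertices to points of $\R^n$ in general position, and extend affinely to a map $f$. Attach to each $n$-simplex $\sigma$ a separate copy of $\R^n$, identifying $\sigma$ with $f(\sigma)$.

The resulting polyhedron $X\supset K$, with its length metric, is a finite union of copies of $\R^n$, each mapped isometrically onto $\R^n$. So $f:X\to\R^n$ is a proper $1$-Lipschitz quotient of bounded multiplicity $N$, and in particular a branched covering. It is BDD, because every continuum $E\subset X$ is covered by $N$ closed balls of radius $\diam f(E)$.
\end{proof}

\section{Examples and counterexamples}\label{s:examples}

In Sections 5.1--5.3 we fix $k\ge0$ and $n\ge2k+3$. The construction takes place in a bounded part of $\R^n\subset S^n$. There we use the maximum norm, which is comparable to the spherical metric. We use the standard facts of PL topology from \cite{RS}.

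\subsection{A spanning complex}
Let $t_j=4^{-j}$, and let $Q_0=[0,10]^n$ be the cube of generation $0$. Given a cube $Q$ of generation $j$, bisect it into $2^n$ cubes, and move every facet of each of them inward by $t_j$. The resulting cubes are the \emph{children} of $Q$. Cubes of generation $j$ have side $2\cdot2^{-j}+8\cdot4^{-j}$. They therefore define a Cantor set $M$ of measure $2^n$.

Let $A_Q$ be $Q$ with the interiors of its children removed. Put $\Omega=S^n\setminus M$ and $\delta(y)=\min\{2,\dist(y,M)\}$. If $Q$ has generation $j$, then $A_Q$ is a union of cubes of the grid $t_j\mathbb Z^n$, and
\begin{equation}\label{eq:delta}
t_j/3\le\delta\le4t_j/3\qquad\text{on }A_Q .
\end{equation}
These cubes and their faces form a cell complex $\mathcal W$ on $Q_0\setminus M$, where the boundary of a child carries the finer of its two grids.

\begin{lemma}\label{lem:P}
There is a subcomplex $P$ with $\mathcal W^{(k)}\subset P\subset\mathcal W^{(k+1)}$ such that $P\cap\partial Q$ and $P\cap A_Q$ are collapsible for every cube $Q$ of the construction.
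\end{lemma}

\begin{proof}
Write $L_0\nearrow L$ if $L$ arises from $L_0$ by elementary expansions and by attaching cells of dimension at least $k+1$. In that case, every complex $P_0$ with $L_0^{(k)}\subset P_0\subset L_0^{(k+1)}$ expands to a complex $P_1$ with
\[
L^{(k)}\subset P_1\subset L^{(k+1)},\qquad P_1\cap L_0=P_0 .
\]
Indeed, it suffices to perform only the expansions whose two cells have dimension at most $k+1$.

We repeatedly use that $I\times L$ collapses to $(\{0\}\times L)\cup(I\times L')$, for a subdivided interval $I$ with endpoint $0$ and a subcomplex $L'\subset L$. If $\Pi$ is a grid box of dimension at least $k+1$, then $\partial\Pi\nearrow\Pi$: add layers until the hole is a single cell, and attach that cell. The boundary $\partial Q$ minus an open facet is collapsible. Hence $\{\text{vertex}\}\nearrow\partial Q$, and this defines the collapsible complexes $P\cap\partial Q$.

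Next, rescale and reflect so that a given half-size cube of $Q$ is $\Pi=[0,m]^n$, with $\{0\}\times[0,m]^{n-1}\subset\partial Q$. Its child is $J^n$, where $J=[1,m-1]$. The edge $e=[0,1]\times\{(1,\dots,1)\}$ joins $\partial Q$ to this child. Let $L_0$ be the union of $\partial A_Q$ and these $2^n$ edges.

We claim that $L_0\nearrow A_Q$. First add the bisecting walls of $Q$, as a succession of $(n-1)$-dimensional boxes attached along their boundaries. Then do the following in each $\Pi$.
\begin{enumerate}
\item Add $[0,1]\times J^{n-1}$. It collapses to $(\{0,1\}\times J^{n-1})\cup e$, since $J^{n-1}$ collapses to a vertex.
\item Add $[0,m-1]\times([0,m]^{n-1}\setminus\inte J^{n-1})$, by expanding in the first coordinate direction.
\item Attach the box $[m-1,m]\times[0,m]^{n-1}$ along its boundary.
\end{enumerate}
No cell in the boundary of a child is added, so the finer grid there does not affect these steps. This proves the claim.

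Let $P_0$ be the union of $P\cap\partial A_Q$ and the $2^n$ edges. It is collapsible, because a collapsible complex collapses to any of its vertices. We take its expansion $P_1$ as $P\cap A_Q$.
\end{proof}

\subsection{The double covering}
We first place $P$ in a hypersurface transverse to $v=(1,\dots,1)$. Observe that
\begin{equation}\label{eq:zero}
p,p'\in P,\quad\|p-p'\|\le\delta(p)/6\quad\Longrightarrow\quad p-p'\text{ has a zero coordinate.}
\end{equation}
Indeed, let $p\in A_Q$ with $Q$ of generation $j$. Then $\|p-p'\|<t_{j+1}$, by \eqref{eq:delta}. So neither point lies in a cube of generation $j+2$, and each has at least $n-k-1$ coordinates in $t_{j+1}\mathbb Z$. Since $2(n-k-1)>n$, some index occurs for both points, and those coordinates agree.

Let $\psi(z)=2\min_iz_i-\max_iz_i$. This function is $3$-Lipschitz, and $\psi(z+tv)=\psi(z)+t$. If $z$ has a zero coordinate, then $\psi(z)\le-\|z\|$. On the open set $G=\{y\in\Omega:\dist(y,P)<\delta(y)/100\}$ define
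\[
F(y)=\max\{\psi(y-p):p\in P,\ \|y-p\|\le\delta(y)/10\}.
\]
Let $p_0$ be a point of $P$ nearest to $y$, at distance $d$. By \eqref{eq:zero}, each competing $p$ satisfies $\psi(y-p)\le3d-\|p-p_0\|$, while $\psi(y-p_0)\ge-3d$. So every maximizer lies within $7d$ of $y$.

Locally, therefore, $F$ is the maximum over a fixed compact subpolyhedron of $P$. It follows that $F$ is PL, that $F|_P=0$, and that $F(y+tv)=F(y)+t$ for small $t$. Thus $\Xi=F^{-1}(0)$ contains $P$ and is locally a PL graph in the direction $v$. In particular, $\Xi$ is a bicollared PL hypersurface.

Extend $\mathcal W$ by unit cubes to a neighborhood of $Q_0$. Divide each $n$-cube into $1000^n$ equal cubes. Those that meet $P$ lie in $G$; cut them into convex pieces on which $F$ is affine and does not change sign. Refine along common faces, and take a barycentric subdivision. Up to translation and scaling, $P$ and hence $F$ have only finitely many patterns near a cell, and we make the same choices for equal patterns. We obtain a triangulation with finitely many vertex stars up to similarity, whose simplices have size comparable to $\delta$. In it $P$ is a full subcomplex, and $\Xi$ meets the simplicial neighborhood of $P$ in a subcomplex.

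Let $\tau:\Omega\to[0,1]$ be $0$ at the vertices of $P$, equal to $1$ at the other vertices and far from $Q_0$, and affine on simplices. Put
\[
V=\Xi\cap\{\tau\le\tfrac12\},\qquad E=\{\tau\ge\tfrac12\},\qquad\Sigma=\partial V\cup M.
\]
Then $V$ is a regular neighborhood of $P$ in $\Xi$. So it is a PL $(n-1)$-manifold, closed in $\Omega$, with $\partial V=V\cap E$. Each point with $0<\tau<1$ lies on a unique join segment from $P$ to $\{\tau=1\}$. Moving along these segments gives a deformation retraction
\[
\theta:\Omega\setminus P\to E,\qquad\theta(V\setminus P)=\partial V .
\]

Take two copies of $S^n\setminus\Sigma$, cut them along $V\setminus\partial V$, and glue them crosswise. Add one point over each point of $\Sigma$, whose neighborhoods are the full preimages of neighborhoods in $S^n$. We obtain a compact space $X$ and a map $f:X\to S^n$. This map is the orbit map of the involution exchanging the copies, so it is a branched covering. Since $\Sigma$ is nowhere dense, $\Bf=f^{-1}(\Sigma)$.

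Give $X$ the pullback length metric: $d(x,x')$ is the infimum of the spherical lengths of $f\circ\gamma$, over the paths $\gamma$ from $x$ to $x'$. Every path in $S^n$ lifts from any initial point. Hence $f$ is a local isometry off $\Bf$, and
\begin{equation}\label{eq:radial}
d(x,x')=d(f(x),f(x'))\qquad\text{for }x\in\Bf,\ x'\in X .
\end{equation}
So the metric is compatible and geodesic, $f$ is $1$-BLD, and $\Bf\subset S_{1,1}$.

The map $f$ is $1$-Lipschitz and sends each ball onto a ball of the same radius. The preimage of a ball is a union of at most two balls of the same radius. Therefore
\[
\mathcal H^n(f(A))\le\mathcal H^n(A)\le C\,\mathcal H^n(f(A))\qquad\text{for }A\subset X .
\]
Thus $X$ is Ahlfors $n$-regular. Since $f(\Bf)\supset M$, both $\Bf$ and $f(\Bf)$ have positive measure.

\subsection{Proof of Theorem~\ref{thm:sphere}}
The two lemmas below complete the proof. Call a map or a homotopy in $\Omega$ \emph{controlled} if it moves each point $y$ by at most $C\delta(y)$, where $C$ depends only on the construction. We use the same word for lifts to $X$. Compositions of controlled maps are controlled. By \eqref{eq:radial}, controlled maps and homotopies extend continuously by fixing the points of $M$, or of $f^{-1}(M)$.

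\begin{lemma}
The space $X$ is homeomorphic to $S^n$.
\end{lemma}

\begin{proof}
We first show that $E\cup M$ is an $n$-ball. The set $N=\{\tau\le\frac12\}$ meets $A_Q$ in a regular neighborhood of $P\cap A_Q$. By Lemma~\ref{lem:P}, this is a PL $n$-ball. For the same reason, it meets each boundary sphere of $A_Q$ in a PL $(n-1)$-ball. So the union of $N\cap A_Q$ with the closed complementary balls of $A_Q$ in $S^n$ is a PL $n$-ball. By Newman's theorem on complements of PL balls, its closed complement $E\cap A_Q$ is a PL $n$-ball too. The same argument applies to $S^n\setminus\inte Q_0$.

Thus $E$ is a tree of PL $n$-balls, glued along the disjoint faces $E\cap\partial Q$. The same pattern arises if one cuts the cube $I^n$ along the frontiers of nested small boxes that stand on its bottom facet and shrink to a Cantor set. By the disc theorem, a homeomorphism between two faces extends to the balls so as to match their remaining faces. We may therefore match the two trees generation by generation. The diameters of the cubes and of the boxes tend to zero, so we obtain a homeomorphism $E\cup M\to I^n$.

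Let $X_1$ and $X_2$ be the closures of the two sheets over $\Omega\setminus V$. Then $X_i\setminus f^{-1}(M)$ is $\Omega$ cut open along $V$. It is a manifold with boundary $f^{-1}(V)$.

Put $V^+=\Xi\cap\{\tau\le\frac34\}$, and let $N'=V^+\times[-1,1]$ in a thin bicollar of $\Xi$. Cutting $N'$ along $V$ gives $\partial N'\times[0,1]$. So $X_i\setminus f^{-1}(M)$ is $\Omega\setminus\inte N'$ with a collar attached, and is homeomorphic to $\Omega\setminus\inte N'$. Both $N$ and $N'$ are regular neighborhoods of the closed subpolyhedron $P$ of $\Omega$. By the uniqueness theorem, which holds for noncompact polyhedra \cite{Co}, an ambient homeomorphism carries $\Omega\setminus\inte N'$ to $E$.

These homeomorphisms can be taken controlled. The first is supported near $N'$ and absorbs a collar with short fibers. The second is obtained by passing to a common subdivision and sliding within simplices. Hence $X_i\cong E\cup M$ is an $n$-ball, and its boundary is $f^{-1}(V\cup M)=X_1\cap X_2$. A union of two balls along their common boundary is a sphere.
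\end{proof}

\begin{lemma}
The space $X$ is LLC$^k$.
\end{lemma}

\begin{proof}
Let $\gamma:S^i\to B(x,r)$, with $i\le k$ and $r$ small, and put $y=f(x)$. At scales below $\delta$, the space $f^{-1}(\Omega)$ is modeled on finitely many compact polyhedra, up to scaling and uniformly bi-Lipschitz maps. Compact polyhedra are linearly locally contractible. So there is $c>0$ such that $\gamma$ contracts in $B(x,Cr)$ if $r\le c\,\delta(y)$.

Assume now that $\delta(y)<r/c$. All maps below stay within distance $Cr$ of $y$, and hence inside $Q_0$. Perturbations on noncompact polyhedra are taken small compared with $\delta$, so they are controlled. Let $s_1,s_2:E\cup M\to X$ be the sections of $f$ given by the two sheets. They agree exactly on $\Sigma$.

\smallskip
\textbf{Step 1: Moving $\gamma$ over $E$.}
We work on the open set $\gamma^{-1}(f^{-1}\Omega)$. Since $k+\dim P<n$, general position moves $\gamma$ off $f^{-1}(P)$. The deformation $\theta$ lifts to $X$, because its nonconstant tracks meet $\Sigma$ at most at their endpoints. After applying it and approximating, we may assume that $\gamma$ is a PL map of this open set into $s_1(E)\cup s_2(E)$.

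\smallskip
\textbf{Step 2: Moving $\gamma$ into one sheet.}
Consider the polyhedra $A=\gamma^{-1}(s_2E)$ and $A_0=\gamma^{-1}(s_2\,\partial V)$, and the map
\[
u=f\circ\gamma:(A,A_0)\to(E,\partial V).
\]
Squeeze $\{\tau\le\frac12\}$ onto $P$ along the join segments. This keeps $V$ inside itself and carries $u(A_0)$ into $P$. Since $\dim A\le k$ and $P\supset\mathcal W^{(k)}$, cellular approximation relative to $A_0$ then moves the map into $P$. We obtain a controlled homotopy $h$ of $u$ with
\[
h\bigl((A\times\{1\})\cup(A_0\times[0,1])\bigr)\subset V.
\]

We may take $h$ stationary on $A_0$. To do so, replace it by $h(\rho_t(w),t\beta(w))$. Here $\beta:A\to[0,1]$ vanishes on $A_0$, and $\rho_t$ is a sufficiently small deformation of $A$, fixed on $A_0$, with $\rho_1(\{\beta<1\})\subset A_0$.

The hypothesis $n\ge2k+3$ gives
\[
k+\dim P<\dim V\qquad\text{and}\qquad(k+1)+\dim P<n .
\]
So, by general position relative to $A_0$, we can move first the end of $h$ off $P$ within $V$, and then all of $h$ off $P$. Now $\theta\circ h$ is a controlled homotopy in $E$, stationary on $A_0$, from $u$ to a map into $\partial V$. Lifting it by $s_2$ deforms $\gamma$ into $s_1(E\cup M)$.

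\smallskip
\textbf{Step 3: The contraction.}
Extend $f\circ\gamma$ to a map of the $(i+1)$-disc into $B(y,Cr)$ by coning. On the preimage of $\Omega$, move this extension off $P$, keeping its boundary values; this uses $(k+1)+\dim P<n$ again. Then compose with $\theta$, extended by the identity on $M$, and with $s_1$. This contracts $\gamma$.

Altogether, the original map is null-homotopic in $f^{-1}B(y,C'r)$. Since $y$ lies within $r/c$ of $M$, formula \eqref{eq:radial} shows that this set is contained in $B(x,C''r)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spikes}}
In this section $B(x,r)$ and $|\cdot|$ are Euclidean. For even $m\ge4$, choose a continuous, radial, nonincreasing function $w_m:\R^n\to[0,1]$ with two properties. It vanishes outside $B(0,1/m)$. For each $i=1,\dots,m$, it equals $i/m$ on some open annulus, which we call a \emph{terrace}.

A \emph{spike} $\nu$ of generation $j\ge0$ is a function
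\[
u_\nu(x)=\ell_\nu\, w_m\bigl((x-p_\nu)/\ell_\nu\bigr),\qquad m=2j+4,
\]
with center $p_\nu$ on the axis $\{0\}\times\R^{n-2}$. Its \emph{zone} is $Z_\nu=\overline B(p_\nu,10\ell_\nu)$. Start with one spike of generation $0$. On each terrace of each spike $\nu$, place one spike $\mu$ of the next generation, with zone contained in that terrace. This is possible since $n\ge3$. Then $\ell_\mu\le\ell_\nu/(10m)$. The sum of $u_\mu$ and all its descendants is at most $2\ell_\mu$, and vanishes outside $B(p_\mu,\ell_\mu)$.

Let $u=\sum_\nu u_\nu$, and let $X$ be $\R^n$ with the metric
\[
d(x,x')=\max\{|x-x'|,\,|u(x)-u(x')|\}.
\]
The space $X$ is bi-Lipschitz equivalent to the graph of the continuous function $u$. So it is doubling and homeomorphic to $\R^n$. Let $f$ be the winding map that doubles the angle around the axis. Then $\Bf=f(\Bf)$ is the axis. Since $u\circ f=u$, we have $d(f(x),f(x'))=d(x,x')$ for $x\in\Bf$. Hence $\Bf\subset S_{1,1}$.

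\smallskip
\textbf{The space $X$ is $3$-LLC$^{n-2}$.}
Given $B=B(x,r)$, let $\nu$ be the spike of highest generation whose zone contains $B$, or the initial spike if there is none. If $B$ meets $B(p_\mu,\ell_\mu)$ for a child $\mu$ of $\nu$, then $2r\ge9\ell_\mu$. So $u-u_\nu$ oscillates by at most $r/2$ on $B$, and
\[
B_d(x,r)\subset B':=\{x'\in B:|u_\nu(x')-u_\nu(x)|<2r\}\subset B_d(x,3r).
\]
The open set $B'$ consists of the points of $B$ whose distance from $p_\nu$ lies in a certain interval. A sphere of dimension at most $n-2$ in $B'$ can be moved off a line through $p_\nu$ and $x$. Then rotate each of its points about $p_\nu$ onto the ray from $p_\nu$ through $x$ in that line. This does not increase the distance to $x$, so the points stay in $B'$. The ray meets $B'$ in an interval, and thus the sphere contracts in $B'$.

\smallskip
\textbf{The axis is not countably porous.}
The nested zones define a Cantor set $K$ in the axis. Let $\nu$ be a spike with parameter $m$, and let $x\in K$ lie on its terrace of index $m/2$. Then $B_d(x,\ell_\nu/4)\subset B(p_\nu,\ell_\nu/m)$. Since $K$ meets every terrace of $\nu$, the set $K\cap Z_\nu$ is $3\ell_\nu/m$-dense in $B_d(x,\ell_\nu/4)$.

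Suppose that $K$ is a countable union of porous sets. After subdividing them, each has a porosity constant and a range of radii that are valid at all of its points. By Baire's theorem, one of these sets is dense in $K\cap Z_{\nu_0}$ for some $\nu_0$. The preceding estimate, applied to descendants $\nu$ of $\nu_0$ with $m\to\infty$, contradicts its porosity. \qed

\begin{remark}\label{rem:doubling}
Both doubling assumptions in Theorem~\ref{thm:main} are needed. Compose the degree-two winding map of $S^n$, $n\ge3$, on both sides with homeomorphisms given by the Oxtoby--Ulam theorem, as in \cite{GW}. This gives $g:S^n\to S^n$ such that $\mathcal B_g$ and $g(\mathcal B_g)$ both have positive measure.

Each branch value has only one preimage. By compactness there is a modulus of continuity $\omega$ such that, for $x\in\mathcal B_g$ and all $z$,
\[
d(g(x),g(z))\le\omega(d(x,z)),\qquad d(x,z)\le\omega(d(g(x),g(z))).
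\]
Choose $r_i>0$ with $r_{i+1}\le r_i/4$ and $\omega(\omega(r_{i+1}))\le r_i$. Let $\varphi$ be the increasing, concave, piecewise linear function with $\varphi(r_i)=2^{-i}$. Then $\varphi\circ\omega\circ\omega\le4\varphi$ near $0$.

The metric $\varphi\circ d$ has the same balls as $d$, so it is $1$-LLC$^a$ for every $a$. If we use it on the target only, then $H_g\le4$ on $\mathcal B_g$, yet $\mathcal B_g$ is not countably porous. If we use it on the domain only, then $H_g^*\le4$ on $\mathcal B_g$, yet $g(\mathcal B_g)$ is not countably porous.
\end{remark}

\end{document}
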